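\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Lap}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the 196560 conjecture]
{A short proof of the 196560 auxiliary-function conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

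\begin{document}

\begin{abstract}
Cohn and Kumar asked for a radial Schwartz function $g$ on $\R^{24}$ with
$g\leq0$ from radius $\sqrt6$ on, $\widehat g\geq0$, $g(2)>0$, and
$\widehat g(0)-g(0)=196560\,g(2)$.  Zhang and Yang found a ray of solutions
$a_2-Cb_2$, where $a_2$ and $b_2$ belong to the Fourier interpolation basis.
We give a short proof of their theorem.  We build $a_2$ from the
sphere-packing function and two further Fourier eigenfunctions, whose Laplace
densities vanish at the origin at least as fast as that of the sphere-packing
function.  An elementary comparison of Laplace transforms then gives both sign
conditions.  The interpolation kernel, the extraction of its coefficients, the
cusp cancellations and the Bessel asymptotics are no longer needed.  The
interpolation theorem serves only to identify the functions constructed.
\end{abstract}

\maketitle

\section{Introduction and main results}

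Throughout,
$\widehat h(y)=\int_{\R^{24}}h(x)\e^{-2\pi\ii\langle x,y\rangle}\dd x$.
Radial functions are regarded as functions of $r=|x|$, and a prime denotes
differentiation in $r$.  The radii $\sqrt{2n}$, $n=2,3,\dots$, are called
\emph{nodes}.

Cohn and Kumar \cite{CK2009} conjectured that some radial Schwartz function
$g\colon\R^{24}\to\R$ satisfies
\begin{gather}
 g(r)\leq0\quad(r\geq\sqrt6),\qquad \widehat g(r)\geq0\quad(r\geq0),
 \label{eq:signs}\\
 g(2)>0,\qquad \frac{\widehat g(0)-g(0)}{g(2)}=196560.
 \label{eq:ratio}
\end{gather}
Zhang and Yang \cite{ZY2026} proved this with the interpolation basis of Cohn,
Kumar, Miller, Radchenko, and Viazovska \cite{CKMRV2022}.  Let $a_2$ and $b_2$
be the basis functions attached to the value and the derivative at the node
$2$; they are recalled in Section~\ref{sec:inputs}.  Put
\[
 g_C:=a_2-Cb_2,\qquad
 R:=\frac{a_2}{b_2}\ \text{ on }[\sqrt6,\infty),\qquad
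 \widehat R:=\frac{\widehat a_2}{\widehat b_2}\ \text{ on }[0,\infty).
\]
The quotients are defined at first off the nodes, and will be seen to extend
smoothly across them.  Set
\[
 C_*:=\max\Bigl\{\sup_{r\geq\sqrt6}R(r),\ \sup_{r\geq0}\widehat R(r)\Bigr\}.
\]

\begin{theorem}[Zhang--Yang]\label{thm:main}
The number $C_*$ is finite.  For real $C$, the function $g_C$ satisfies
\eqref{eq:signs} and \eqref{eq:ratio} if and only if $C\geq C_*$.  Moreover,
$g_C(2)=1$.
\end{theorem}

The difficulty lies in the finiteness of $C_*$.  In \cite{ZY2026} it is
obtained by extracting four coefficients from the two-variable interpolation
kernel, expanding them at a cusp, checking term by term that the first five
orders cancel, and applying Bessel asymptotics.

Our proof rests on the following observation.  In Viazovska's construction
\cite{Viazovska2017}, a Fourier eigenfunction on $\R^{24}$ has the form
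\[
 \sin^2\Bigl(\frac{\pi r^2}2\Bigr)
 \int_0^\infty t^{10}\,\Phi(\ii/t)\,\e^{-\pi r^2t}\dd t,
\]
where $\Phi(z)$ is a power series in $\e^{\pi\ii z}$ without constant term.
For the sphere-packing function of \cite{CKMRV2017} and for its Fourier
transform, the corresponding series has a nonzero linear term.  These two
functions therefore decay as slowly as the construction allows, and they
dominate at infinity everything else that it produces.  So it suffices to
produce, for each eigenvalue $\pm1$, one such eigenfunction that is nonzero at
$r=2$.  In each case this requires only that a $2\times2$ linear system be
nonsingular; the values of its solution play no role.

Apart from classical facts, we use two published results, both stated in
Section~\ref{sec:inputs}.  No result of \cite{ZY2026} is assumed.

\section{Interpolation and the sphere-packing function}\label{sec:inputs}

\subsection{The functions \texorpdfstring{$a_2$ and $b_2$}{a2 and b2}}

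The \emph{nodal data} of a radial Schwartz function $h$ are the values of
$h,h',\widehat h,\widehat h'$ at all nodes.  By
\cite[Theorems~1.7 and~1.9]{CKMRV2022}, these data determine $h$, and $a_2$
and $b_2$ are the functions whose nodal data all vanish except for
\[
 a_2(2)=1,\qquad b_2'(2)=1.
\]
On radial functions the Fourier transform commutes with complex conjugation.
By uniqueness, $a_2$, $b_2$ and their transforms are therefore real.

\subsection{The sign anchor}

Write
\[
 s(r):=\sin^2\Bigl(\frac{\pi r^2}2\Bigr),\qquad
 \Lap k(r):=\int_0^\infty k(t)\e^{-\pi r^2t}\dd t.
\]

\begin{proposition}[{\cite[Section~4]{CKMRV2017}}]\label{prop:anchor}
There are a real radial Schwartz function $f$ and continuous functions $A<0<B$
on $(0,\infty)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f=s\,\Lap A$ for $r>2$ and $\widehat f=s\,\Lap B$ for $r>\sqrt2$.  Here
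$A(t)=O(\e^{4\pi t})$ and $B(t)=O(t\e^{2\pi t})$ as $t\to\infty$.
\item $-A(t)\sim B(t)\sim c\,t^{10}\e^{-\pi/t}$ as $t\to0^+$, with $c>0$.
\item $f(2)=0$, $f'(2)=-1/16380$, and $\widehat f>0$ on $[0,\sqrt2]$.
\end{enumerate}
\end{proposition}

We indicate where (ii) and the strict signs are found in \cite{CKMRV2017}.
There $A$ (upper sign) and $B$ (lower sign) are defined as
\begin{equation}\label{eq:AB}
 t^{10}\Bigl(\frac{\pi\,\varphi(\ii/t)}{28304640}
 \pm\frac{\psi_S(\ii/t)}{65520\pi}\Bigr),
\end{equation}
and equations (2.1) and (3.2) of that paper give
$\varphi(z)=-3657830400\,\e^{2\pi\ii z}+\cdots$ and
$\psi_S(z)=-7340032\,\e^{\pi\ii z}+\cdots$.  This is (ii).  Lemmas~A.1 and~A.2
there, with $\psi_S\leq0$ on the imaginary axis, give $A<0<B$.  For
$0<r<\sqrt2$, Section~4 of that paper expresses $\widehat f/s$ as
$\int_0^1B(t)\e^{-\pi r^2t}\dd t$ plus two nonnegative terms.  It also records
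$\widehat f(0)=1$ and $\widehat f(\sqrt2)=1/156$.

Comparison of nodal data now shows that $b_2=-16380f$.  Hence, off the nodes,
\begin{equation}\label{eq:b-signs}
 b_2(r)>0\quad(r>2),\qquad \widehat b_2(r)<0\quad(r\geq0).
\end{equation}

\section{Reduction to boundedness}\label{sec:reduction}

This step follows \cite{ZY2026}.

\begin{proposition}\label{prop:reduction}
For every real $C$ we have $g_C(2)=1$, and $g_C$ satisfies \eqref{eq:ratio}.
It satisfies \eqref{eq:signs} if and only if $R\leq C$ and $\widehat R\leq C$
off the nodes.
\end{proposition}

\begin{proof}
By the nodal data, $g_C(2)=1$, $g_C$ vanishes at all other nodes, and
$\widehat g_C$ vanishes at every node.  The Leech lattice is self-dual, the
length of each of its nonzero vectors is a node, and exactly $196560$ of them
have length $2$ \cite{ConwaySloane}.  Poisson summation over it thus reads
$g_C(0)+196560=\widehat g_C(0)$.  The last assertion follows from
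\eqref{eq:b-signs}, continuity, and the identities $g_C=b_2\cdot(R-C)$ and
$\widehat g_C=\widehat b_2\cdot(\widehat R-C)$.
\end{proof}

\section{Direct construction of \texorpdfstring{$a_2$}{a2}}
\label{sec:construction}

Call a continuous function $k\colon(0,\infty)\to\R$ a \emph{density} if
\begin{equation}\label{eq:density}
 k(t)=O\bigl(t^{10}\e^{-\pi/t}\bigr)\quad(t\to0^+),\qquad
 k(t)=O\bigl(t\e^{4\pi t}\bigr)\quad(t\to\infty).
\end{equation}
No sign is imposed.  Let $\cF$ be the vector space of real radial Schwartz
functions that equal $s\,\Lap k$ for $r>2$, for some density $k$.  As $\Lap k$
is smooth on $(2,\infty)$, every member of $\cF$ vanishes together with its
derivative at each node other than $2$.  Proposition~\ref{prop:anchor} gives
$b_2,\widehat b_2\in\cF$.  In this section we show that
$a_2,\widehat a_2\in\cF$.

\subsection{The contour argument}

For $z$ in the upper half-plane $\HH$, put $q=\e^{2\pi\ii z}$ and
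$q^{1/2}=\e^{\pi\ii z}$.  Estimates in terms of $q$ refer to $\Im z\to\infty$
with $|\Re z|\leq1$.  The next lemma is Viazovska's argument
\cite{Viazovska2017}, in essentially the form of \cite[Section~2]{FGH2021}.
We include the proof.

\begin{lemma}\label{lem:contour}
Let $\Phi$ be holomorphic on $\HH$ and real on the imaginary axis, and put
$\Psi(z):=z^{10}\Phi(-1/z)$.  Suppose that, for some $\varepsilon=\pm1$ and
$\gamma\in\R$,
\begin{gather}
 \Phi(z+1)=\varepsilon\Phi(z),\qquad
 \Psi(z+1)-2\Psi(z)+\Psi(z-1)=2\varepsilon\Phi(z),\label{eq:functional}\\
 \Phi(z)=O(q^{1/2}),\qquad
 \Psi(z)=q^{-2}\bigl(\gamma\ii z+O(1)\bigr).\label{eq:growth}
\end{gather}
Then there is $h\in\cF$, with density $k(t)=t^{10}\Phi(\ii/t)$, such that
$\widehat h=\varepsilon h$ and $h(2)=\gamma/4$.
\end{lemma}

\begin{proof}
Since $k(t)=-\Psi(\ii t)$, the bounds \eqref{eq:growth} show that $k$ is a
density and that $k(t)=(\gamma t+O(1))\e^{4\pi t}$ on $(0,\infty)$.  In the
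region where $|z-1|\geq1$ and $|z+1|\geq1$ we have $|\Re(1/z)|\leq\frac12$, so
\begin{equation}\label{eq:cusp}
 \Psi(z)=O\bigl(\e^{-\pi/|z|}\bigr)\quad\text{as $z\to0$ in that region.}
\end{equation}
Let $e_z(x):=\e^{\pi\ii z|x|^2}$, so that $\widehat{e_z}=z^{-12}e_{-1/z}$.
Integrating along the unit circle and the imaginary axis, define
\[
 u:=\int_{-1}^{\ii}\Psi(z+1)e_z\dd z-2\int_0^{\ii}\Psi(z)e_z\dd z.
\]
For $|z|\leq1$, each Schwartz seminorm of $e_z$ is $O((\Im z)^{-N})$ for some
$N$.  By \eqref{eq:cusp}, $u$ is a radial Schwartz function whose transform may
be taken under the integral signs.  Substitute $w=-1/z$ and use
$w^{10}\Psi(-1/w)=\Phi(w)$ and
\[
 w^{10}\Psi\Bigl(1-\frac1w\Bigr)
 =(w-1)^{10}\Phi\Bigl(-1-\frac1{w-1}\Bigr)=\varepsilon\Psi(w-1).
\]
The result is
\[
 \varepsilon\widehat u=\int_1^{\ii}\Psi(w-1)e_w\dd w
 +\int_{\ii}^{\ii\infty}2\varepsilon\Phi(w)e_w\dd w.
\]
The function $H:=u+\varepsilon\widehat u$ satisfies $\widehat H=\varepsilon H$.
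For $r=|x|>2$ we may split the last integral by \eqref{eq:functional}, which
gives
\[
 H=\int_{-1}^{\ii\infty}\Psi(z+1)e_z\dd z
  -2\int_0^{\ii\infty}\Psi(z)e_z\dd z
  +\int_1^{\ii\infty}\Psi(z-1)e_z\dd z,
\]
with all paths passing through $\ii$.  By \eqref{eq:growth} and
\eqref{eq:cusp}, Cauchy's theorem moves the outer paths to the lines
$\Re z=\mp1$.  Hence
\[
 H(r)=\bigl(\e^{-\pi\ii r^2}-2+\e^{\pi\ii r^2}\bigr)
 \int_0^{\ii\infty}\Psi(z)\e^{\pi\ii r^2z}\dd z
 =4\ii\,s(r)\Lap k(r)\qquad(r>2).
\]
So $h:=\Re(H/4\ii)$ lies in $\cF$, and $\widehat h=\varepsilon h$.  Finally, as
$\sigma:=\pi(r^2-4)\to0^+$ we have $s(r)\sim\sigma^2/4$ and
$\Lap k(r)=\gamma\sigma^{-2}+O(\sigma^{-1})$.  Thus $h(2)=\gamma/4$.
\end{proof}

\subsection{Classical modular identities}

Let $E_2=1-24q+\cdots$, $E_4=1+240q+\cdots$ and $E_{14}=1+O(q)$ be the
Eisenstein series, and let $\Delta=q+O(q^2)$ be the discriminant, which has no
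zero in $\HH$.  The functions $E_4,E_{14},\Delta$ are modular of level one and
weights $4,14,12$, while
\begin{equation}\label{eq:E2}
 z^{-2}E_2(-1/z)=E_2(z)-\frac{6\ii}{\pi z}.
\end{equation}
The theta powers $U=\theta_3^4$, $V=\theta_2^4$, $W=\theta_4^4$ are power
series in $q^{1/2}$ with leading terms $1$, $16q^{1/2}$, $1$.  They have no
zeros in $\HH$, are positive on the imaginary axis, and satisfy $U=V+W$ and
\[
 (U,V,W)(z\pm1)=(W,-V,U)(z),\qquad (U,V,W)(-1/z)=-z^2(U,W,V)(z).
\]
Let $L=\log(V/U)$ and $L_S=\log(W/U)$ be the holomorphic logarithms that are
real on the imaginary axis.  Then $L_S(-1/z)=L(z)$, $L_S=O(q^{1/2})$, and
$L=\pi\ii z+\log16+O(q^{1/2})$.  Moreover,
\begin{equation}\label{eq:L}
 L_S(z+1)=-L_S(z),\qquad L(z\pm1)=L(z)-L_S(z)\pm\pi\ii,
\end{equation}
because in each identity the two sides have the same exponential and their
difference tends to $0$ at $\ii\infty$.

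\subsection{Two eigenfunctions}

\begin{lemma}\label{lem:eigen}
There are $h_\pm\in\cF$ with $\widehat h_\pm=\pm h_\pm$, $h_+(2)=3/(2\pi)$, and
$h_-(2)=\pi/4$.
\end{lemma}

\begin{proof}
For the eigenvalue $+1$, note that $(E_4^4-E_2E_{14})/\Delta$ is a power series
in $q$.  The series $E_4=1+240q+\cdots$ and $E_2^2=1-48q+\cdots$ are linearly
independent modulo $q^2$.  So there are rational numbers $\alpha,\beta$ with
\[
 \Phi_+:=\frac1\Delta\Bigl(\frac{E_4^4-E_2E_{14}}{\Delta}
 -\alpha E_4-\beta E_2^2\Bigr)=O(q).
\]
Every term of $\Phi_+$ has weight $-8$, and \eqref{eq:E2} gives
\begin{equation}\label{eq:Psi-plus}
 \Psi_+(z):=z^{10}\Phi_+(-1/z)
 =z^2\Phi_++\frac{6\ii z}{\pi}
 \Bigl(\frac{E_{14}}{\Delta^2}+\frac{2\beta E_2}{\Delta}\Bigr)
 +\frac{36\beta}{\pi^2\Delta}.
\end{equation}
This is a quadratic polynomial in $z$ with $1$-periodic coefficients, so its
second difference is $2\Phi_+$.  Lemma~\ref{lem:contour} applies with
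$\varepsilon=1$ and $\gamma=6/\pi$.

For the eigenvalue $-1$, note that $L_S$ and $V$ are odd in $q^{1/2}$, so
$E_{14}L_S/V$ is a power series in $q$.  The weight-$12$ forms $E_4^3$ and
$\Delta$ are linearly independent modulo $q^2$.  So some rational combination
$G$ of them satisfies
\[
 \Phi_-:=\frac{V}{\Delta^2}\Bigl(\frac{E_{14}L_S}{V}+G\Bigr)=O(q^{1/2}).
\]
We have $\Phi_-(z+1)=-\Phi_-(z)$ and
\begin{equation}\label{eq:Psi-minus}
 \Psi_-(z):=z^{10}\Phi_-(-1/z)=\frac{E_{14}L-GW}{\Delta^2}.
\end{equation}
The second difference of $L$ is $-2L_S$ by \eqref{eq:L}, and that of $W$ is
$2U-2W=2V$.  Hence that of $\Psi_-$ is $-2\Phi_-$.  Lemma~\ref{lem:contour}
applies with $\varepsilon=-1$ and $\gamma=\pi$.
\end{proof}

\begin{proposition}\label{prop:a2}
The functions $a_2$ and $\widehat a_2$ belong to $\cF$.
\end{proposition}

\begin{proof}
Put $h:=\frac\pi3h_++\frac2\pi h_-$, so that $h(2)=1$ and $\widehat h(2)=0$,
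and put
\begin{equation}\label{eq:a}
 a:=h-h'(2)\,b_2-\widehat h'(2)\,\widehat b_2.
\end{equation}
Then $a(2)=1$ and $a'(2)=\widehat a(2)=\widehat a'(2)=0$.  Both $a$ and
$\widehat a$ lie in $\cF$, so the data of $a$ at all other nodes vanish.
Therefore $a=a_2$.
\end{proof}

\section{Laplace comparison and boundedness}\label{sec:comparison}

\begin{lemma}\label{lem:comparison}
If $k$ is a density and $v$ is $-A$ or $B$, then $\Lap k/\Lap v$ is bounded on
$[\sqrt6,\infty)$.
\end{lemma}

\begin{proof}
The function $v$ is continuous and positive.  By
Proposition~\ref{prop:anchor}(ii) and \eqref{eq:density}, there is $M$ with
$|k|\leq Mv$ on $(0,1]$.  For $r^2\geq6$ it follows that
\[
 |\Lap k(r)|\leq M\,\Lap v(r)
 +\e^{-\pi(r^2-6)}\int_1^\infty|k(t)|\e^{-6\pi t}\dd t,
\]
whereas $\Lap v(r)\geq\e^{-\pi r^2}\int_0^1v(t)\dd t$.
\end{proof}

\begin{proposition}\label{prop:bounded}
The quotients $R$ and $\widehat R$ extend to bounded smooth functions on
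$[\sqrt6,\infty)$ and $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $k$ and $\widetilde k$ be densities of $a_2$ and $\widehat a_2$.  For $r>2$
the factor $s$ cancels, leaving
\[
 \frac{a_2}{b_2}=-\frac{\Lap k}{16380\,\Lap A},\qquad
 \frac{\widehat a_2}{\widehat b_2}=-\frac{\Lap\widetilde k}{16380\,\Lap B}.
\]
The right-hand sides are smooth on $(2,\infty)$, and bounded on
$[\sqrt6,\infty)$ by Lemma~\ref{lem:comparison}.  The only zero of
$\widehat b_2$ in $[0,2]$ is $r=2$.  It has order exactly two, since
$\Lap B(2)>0$, and $\widehat a_2(2)=\widehat a_2'(2)=0$.  By Taylor's formula,
$\widehat R$ is smooth there too.  In particular it is bounded on $[0,\sqrt6]$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:bounded} shows that $C_*$ is finite.  By continuity, the
inequalities $R\leq C$ and $\widehat R\leq C$ hold off the nodes exactly when
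$C\geq C_*$.  Proposition~\ref{prop:reduction} now gives the theorem.
\end{proof}

\begin{remark}
One may take $-16380f$ and \eqref{eq:a} as the definitions of $b_2$ and $a_2$.
The argument then makes no use of \cite{CKMRV2022}.  The Cohn--Kumar conjecture
itself thus follows from \cite{CKMRV2017} and classical facts alone.
\end{remark}

\section{A consistency check and relation to earlier work}\label{sec:scope}

\subsection{The limit of the quotients}

Alongside their theorem, Zhang and Yang show that $R$ and $\widehat R$ tend to
$\rho:=(43+240\log2)/15$ and that $C_*>\rho$.  Nothing above depends on these
facts, but we recover them as a check on our formulas.

Solving the second linear system in Lemma~\ref{lem:eigen} gives
$G=E_4^3-\frac{2240}3\Delta$, and
\begin{align*}
 E_{14}L_S&=-16q^{1/2}\bigl(1-\tfrac{68}3q-\tfrac{983314}5q^2+\cdots\bigr),\\
 GV&=16q^{1/2}\bigl(1-\tfrac{68}3q+\tfrac{591298}3q^2+\cdots\bigr).
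\end{align*}
Hence $\frac2\pi\Phi_-\sim\frac{103}{15}c_1q^{1/2}$, where $c_1:=1835008/\pi$.
By \eqref{eq:AB}, the densities of $b_2$ and $\widehat b_2$ are asymptotic to
$c_1t^{10}\e^{-\pi/t}$ and $-c_1t^{10}\e^{-\pi/t}$ as $t\to0^+$.

A member of $\cF$ with density $(\gamma t+\mu)\e^{4\pi t}+O(\e^{3\pi t})$
equals $(\gamma+\mu\sigma)/4+O(\sigma^2)$ as $\sigma=\pi(r^2-4)\to0^+$, so its
derivative at $2$ is $\pi\mu$.  By \eqref{eq:Psi-plus} and
\eqref{eq:Psi-minus}, $\mu=0$ for $h_+$ and $\mu=1-4\log2$ for $h_-$.  Thus
\eqref{eq:a} becomes
\[
 a_2=\frac\pi3h_++\frac2\pi h_-+(8\log2-2)\bigl(b_2-\widehat b_2\bigr).
\]
For both quotients, the ratio of the densities therefore tends to
$\frac{103}{15}+2(8\log2-2)=\rho$ as $t\to0^+$.  Now split the Laplace
integrals at a small $\delta>0$.  The range $t\geq\delta$ contributes
$O(\e^{-\pi\delta r^2})$, while a density that is positive on $(0,\delta]$
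contributes at least a positive multiple of $\e^{-\pi\delta r^2/2}$ there.
Letting $r\to\infty$ and then $\delta\to0$ gives $R,\widehat R\to\rho$.

The densities of $g_\rho$ and $\widehat g_\rho$ are $t^{10}$ times power series
in $\e^{-\pi/t}$ without constant or linear term.  Since $\Phi_-$ and
$\psi_S=-V^5(7UW+2V^2)/\Delta^2$ are odd in $q^{1/2}$, both series have even
part $\frac\pi3\Phi_++\frac{\pi\rho}{1728}\varphi$.  Its coefficient of $q$ is
nonzero, because $\rho$ is irrational, the coefficient in $\Phi_+$ is rational,
and the coefficient in $\varphi$ is a nonzero integer.  By the same splitting,
$g_\rho\widehat g_\rho>0$ at all large radii off the nodes.  So $g_\rho$
violates \eqref{eq:signs}, and $C_*>\rho$.  We do not rederive the exponential
correction to the limit that is computed in \cite{ZY2026}.

\subsection{Earlier work}

Theorem~\ref{thm:main}, the family $g_C$, the use of $b_2$ as a sign anchor,
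and the reduction to bounding $R$ and $\widehat R$ are due to Zhang and Yang
\cite{ZY2026}.  So is the idea of controlling the quotients through the
densities near $t=0$.  Our two forms are implicit in the series $\mathcal A$
and $\mathcal B$ that they extract from the interpolation kernel:
$\pi^2\Delta^2\Phi_+$ is the even part of $\mathcal A$, and $6\Delta^2\Phi_-$
is the odd part of $\mathcal A+(\frac16-\frac23\log2)\mathcal B$.

The counting argument by Poisson summation comes from \cite{CK2009}, and the
contour method from \cite{Viazovska2017,CKMRV2017}.  Solutions of
\eqref{eq:functional} built from $E_2$ and from the logarithm $L$, with
parameters fixed by vanishing conditions at the cusp, are studied in
\cite{CKMRV2022,FGH2021}.  The contribution of this note is to obtain $a_2$
from two such solutions, so that the required decay holds by construction, and
to replace the asymptotic analysis by Lemma~\ref{lem:comparison}.  Like
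\cite{ZY2026}, we rely on the inequalities behind
Proposition~\ref{prop:anchor}.  They were verified by computer in
\cite{CKMRV2017}, and Lee \cite{Lee2024} later proved them algebraically.

\section*{Disclosure statement}

This note was prepared by an AI language model.  No computer algebra or
numerical software was used.

\begin{thebibliography}{9}

\bibitem{CK2009}
H.~Cohn and A.~Kumar,
\emph{Optimality and uniqueness of the Leech lattice among lattices},
Ann. of Math. (2) \textbf{170} (2009), 1003--1050.

\bibitem{CKMRV2017}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska,
\emph{The sphere packing problem in dimension $24$},
Ann. of Math. (2) \textbf{185} (2017), 1017--1033.

\bibitem{CKMRV2022}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska,
\emph{Universal optimality of the $E_8$ and Leech lattices and interpolation
formulas},
Ann. of Math. (2) \textbf{196} (2022), 983--1082.

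\bibitem{ConwaySloane}
J.~H. Conway and N.~J.~A. Sloane,
\emph{Sphere packings, lattices and groups}, 3rd ed.,
Springer, New York, 1999.

\bibitem{FGH2021}
A.~S. Feigenbaum, P.~J. Grabner, and D.~P. Hardin,
\emph{Eigenfunctions of the Fourier transform with specified zeros},
Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 329--367;
arXiv:1907.08558.

\bibitem{Lee2024}
S.~Lee,
\emph{Algebraic proof of modular form inequalities for optimal sphere
packings},
arXiv:2406.14659.

\bibitem{Viazovska2017}
M.~S. Viazovska,
\emph{The sphere packing problem in dimension $8$},
Ann. of Math. (2) \textbf{185} (2017), 991--1015.

\bibitem{ZY2026}
Y.~Zhang and Y.~Yang,
\emph{The 196560 auxiliary-function conjecture for the Leech lattice},
arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
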